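# Resolutions of irreducible representations of real groups by standard modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be an irreducible representation of a real reductive group, with regular infinitesimal character. We prove that $\pi$ has a resolution by direct sums of standard modules if and only if all its Kazhdan–Lusztig–Vogan polynomials are constant. No assumption is made on the shape of the resolution. We show that the minimal one is unique, and that it is graded by the dimensions of the orbits of the Langlands parameters. For $U(p,q)$ and the infinitesimal character of the trivial representation, a resolution exists exactly when $\pi$ is unitary.

## Introduction

Let $G$ be a connected reductive group defined over $\mathbb R$, and fix a regular infinitesimal character, which need not be integral or real. The Langlands classification attaches to each parameter $u$ a standard Harish-Chandra module $M_u$ with a unique irreducible quotient $L_u$. By Lusztig and Vogan [LV83, Vog83], in the Grothendieck group

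$$[L_v]=\sum_u(-1)^{\ell(v)-\ell(u)}P_{u,v}(1)\,[M_u],$$

where $\ell$ is the integral length and $P_{u,v}$ is the Kazhdan–Lusztig–Vogan polynomial. We ask when this identity comes from a *standard resolution*, that is, from an exact sequence

$$0\to C_n\to\cdots\to C_1\to C_0\to L_v\to0$$

in which each $C_k$ is a finite direct sum of standard modules. Taking contragredients gives the equivalent question for coresolutions by costandard modules. The resolution is *minimal* if no component $M_u\to M_u$ of its differential is non-zero.

The model is the resolution of Bernstein, Gelfand and Gelfand [BGG75]. For real groups the main known case is the following.

**Theorem J** (Johnson [Joh84]). *The cohomologically induced modules $A_{\mathfrak q}(\lambda)$ with the infinitesimal character of a finite-dimensional representation have standard resolutions.*

Renard has constructed such resolutions for the ladder representations of $p$-adic general linear and classical groups [Ren26a, Ren26b]. He asks which irreducible representations of real or $p$-adic groups have one, and how the degrees are governed by the Langlands parameters. We answer both questions for all real groups at regular infinitesimal character. Let $S_u$ be the orbit of the Langlands parameter of $L_u$ in the variety of Adams, Barbasch and Vogan [ABV92].

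**Theorem A.** *Let $L_v$ be irreducible, with regular infinitesimal character. The following conditions are equivalent.*

1. *$L_v$ has a standard resolution.*
2. *The polynomial $P_{u,v}$ is constant for every $u$.*

*If they hold, $L_v$ has a minimal standard resolution, unique up to isomorphism, and every standard resolution is the direct sum of this one and a contractible complex. Its terms are*

$$C_k=\bigoplus_{\ell(v)-\ell(u)=k}M_u^{\oplus P_{u,v}},$$

*and $k=\dim S_u-\dim S_v$ for each $M_u$ occurring in $C_k$.*

Here are two consequences. Let $K$ be the complexification of a maximal compact subgroup of $G(\mathbb R)$.

**Corollary B.** *The irreducible representation attached to the constant sheaf on a $K$-orbit $O$ in the flag variety has a standard resolution if and only if the normalization of $\overline O$ is rationally smooth.*

**Corollary C.** *Let $\pi$ be an irreducible representation of $U(p,q)$ with the infinitesimal character of the trivial representation. Then $\pi$ has a standard resolution if and only if it is one of the modules $A_{\mathfrak q}(0)$, if and only if it is unitary.*

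### Earlier work and the idea of the proof

The implication (2)⇒(1) is a Cousin complex argument, going back to Kempf [Kem78] and Johnson; see the introduction of [Ren26a], and [Coo26] for a recent account of the finite-dimensional case. In category $\mathcal O$, the analogue of condition (2) defines the Kostant modules, whose resolutions are studied in [EH04, BH09, MM20]. What is new here is the implication (1)⇒(2), together with the fact that the grading is forced.

The difficulty is that a homomorphism between standard modules need not be injective, and its existence is not decided by the Bruhat order. A resolution could therefore contain a map $M_u\to M_x$ that skips several lengths. We exclude this in two steps.

- In §2 we replace the resolution by a *linear* one, whose maps lower the weights by exactly one.
- In §3 we show that these maps change the length by exactly one, by descending along simple roots.

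The second step cannot be run on one homomorphism at a time, because there is an obstruction at the real roots. We descend the whole complex instead. This is possible for the linear complexes whose stalks are quotients of those of a semisimple complex. For them the obstruction vanishes, by an argument in the spirit of the monotonicity theorems of Irving [Irv88] and Braden–MacPherson [BM01].

Singular infinitesimal characters and $p$-adic groups are not treated.

### On the use of artificial intelligence

This paper was written by the AI assistant Claude. The proofs have not been refereed, and no computer calculation is used.

## 1. Notation and preliminaries

### 1.1. Localization

Let $\theta$ be the Cartan involution, $K=G^\theta$, $X=G/B$ the flag variety and $\mathfrak h$ the abstract Cartan algebra. Represent the infinitesimal character by a regular $\lambda\in\mathfrak h^*$ which is dominant for the integral roots. The weight $\lambda-\rho$ defines a multiplicative local system $\chi$ on $B$.

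Let $\mathcal D_\lambda$ be the derived category of complexes on $G$ which are equivariant for $K$ on the left and for $(B,\chi)$ on the right. We regard its objects as twisted sheaves on $X$. Its perverse objects form a category equivalent to that of Harish-Chandra modules with infinitesimal character $\lambda$ [BB81]. After projection to this infinitesimal character, a standard resolution lies in this category. A bounded complex of perverse sheaves defines an object of $\mathcal D_\lambda$.

A *parameter* $u$ is a $K$-orbit $O_u$, of dimension $d_u$, with an irreducible equivariant twisted local system $\mathcal L_u$, necessarily of rank one. The embedding $j$ of $O_u$ is affine. The standard module is $M_u=j_!\mathcal L_u[d_u]$, and its head is $L_u=j_{!*}\mathcal L_u[d_u]$ [Vog83, HMSW87]. The orbit determines an involution $\theta_u$ of $\mathfrak h$, and up to an additive constant

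$$\ell(u)=\tfrac12\,\#\{\beta>0\text{ integral}:\theta_u\beta<0\}+\tfrac12\dim\mathfrak h^{-\theta_u}.\tag{1.1}$$

We use the Kazhdan–Lusztig–Vogan theorem in the following form [LV83, Vog83, ABV92, MS98].

**(KL)** The multiplicity of $\mathcal L_u$ in $\mathcal H^{-d_u-i}(L_v)|_{O_u}$ is the coefficient of $q^{(\ell(v)-\ell(u)-i)/2}$ in $P_{u,v}$. We have $P_{v,v}=1$, and for $u\neq v$ we have $P_{u,v}=0$ unless $\ell(u)<\ell(v)$.

It follows that the constituents of $\operatorname{rad}M_v$ have length $<\ell(v)$. The dual statement for costalks, together with $H^1_K(O_u)=0$, gives

$$\operatorname{Ext}^1(M_u,L_y)=0\qquad\text{if }\ell(y)\le\ell(u).\tag{1.2}$$

**Lemma 1.1.** *To prove the equivalence of (1) and (2) in Theorem A, we may assume that $\lambda$ is rational.*

*Proof.* Choose a complement $\mathbb C'$ of $\mathbb Q$ in the $\mathbb Q$-vector space $\mathbb C$, and make it a totally ordered vector space. Write $\lambda=\lambda_0+\lambda'$ accordingly. The integral roots are orthogonal to $\lambda'$, so we may choose $\lambda$ in its Weyl group orbit with $\lambda'$ dominant. Then $\lambda'$ defines a standard parabolic subgroup $Q$.

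For any parameter $u$, the restriction of $\lambda$ to $\mathfrak h^{\theta_u}$ is rational, so $\theta_u\lambda'=-\lambda'$. Hence $O_u$ lies over the open $K$-orbit of $G/Q$, which consists of the parabolic subgroups opposite to their image under $\theta$. The preimage of this orbit in $X$ is $K\times_{L^\theta}X_L$, where $L$ is a $\theta$-stable Levi subgroup and $X_L$ is its flag variety.

All objects of $\mathcal D_\lambda$ have zero stalks outside this open set, so $\mathcal D_\lambda$ is the analogous category for $L$. The twist by $\lambda'$ can now be removed, since $\lambda'$ is a linear combination of characters of $L$ trivial on $L^\theta$. These equivalences preserve standard objects, the multiplicities in (KL), and differences of lengths. ∎

### 1.2. Weights

Until the end of §3, $\lambda$ is rational. Our sheaves then have finite monodromy and underlie mixed Hodge modules with complex coefficients [Sai90]. We normalize each $L_u$ to have weight $0$. The $L_u$ are pointwise pure [LV83, MS98]. The weight filtration of $M_u$ has semisimple quotients, with $W_0M_u=M_u$ and $W_{-1}M_u=\operatorname{rad}M_u$.

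The space $\operatorname{Hom}(M_u,M_y)$ carries a mixed Hodge structure. Deligne's splitting turns its weight filtration into a grading compatible with composition. We say that the elements of weight $-k$ have *degree* $k$. By left exactness of $\operatorname{Hom}(M_u,-)$,

$$W_{-k}\operatorname{Hom}(M_u,M_y)=\operatorname{Hom}(M_u,W_{-k}M_y).$$

Thus a non-zero map of degree $k$ sends $W_m$ into $W_{m-k}$ and induces an injection $L_u\to\operatorname{gr}^W_{-k}M_y$. We have $\operatorname{End}M_u=\mathbb C$, and for $u\ne y$ all degrees are at least $1$.

### 1.3. Simple roots

The facts of this subsection are standard [Vog81, Vog83, MS98]. Let $s$ be the reflection in a simple root $\alpha$.

Suppose that $\alpha$ is *integral*. Then $\chi$ extends to the minimal parabolic subgroup of type $s$. So the projection $p_s:X\to X_s$, whose fibres are projective lines, has the usual direct and inverse image functors. A *pullback* is an object isomorphic to $p_s^*F$. A perverse pullback is called *$s$-finite*; these form a Serre subcategory.

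Let $P$ be a fibre of $p_s$ meeting $O_u$. There are four cases.

- $O_u\cap P=P$: $s$ is *compact* for $u$.
- $O_u\cap P$ is $P$ minus one point: $s$ is a *complex descent*.
- $O_u\cap P$ is $P$ minus two points, which means $\theta_u\alpha=-\alpha$: $s$ is *real*. It is a *real descent* if $\mathcal L_u$ has trivial monodromy around these points.
- $O_u\cap P$ is finite.

A *strict descent* is a complex or real descent. The object $L_u$ is $s$-finite if and only if $s$ is compact or a strict descent for $u$. In that case $\mathcal L_u$ is the restriction of the pullback of a local system on $p_s(O_u)$. Let $\overline M_u$ be the extension by zero of this local system, shifted by $d_u-1$. There is a distinguished triangle

$$M_u^-\xrightarrow{\ \iota\ }M_u\longrightarrow p_s^*\overline M_u[1]\xrightarrow{+1}.\tag{1.3}$$

Here $M_u^-=0$ in the compact case. For a strict descent, $M_u^-$ is the sum of one or two standard modules $M_a$, one on each of the other orbits meeting $P$. We call these $a$ the *predecessors* of $u$. They satisfy $\ell(a)=\ell(u)-1$, and $L_a$ is not $s$-finite.

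The map $\iota$ has degree one, and is a morphism of mixed objects after a twist. By (1.3), its kernel and cokernel are $s$-finite, and $\overline M_u$ lies in perverse degrees $-1$ and $0$.

Suppose now that $\alpha$ is *not integral*. The intertwining functor is then a $t$-exact equivalence $\mathcal D_\lambda\to\mathcal D_{s\lambda}$. It sends $M_u$ to $M_{s\times u}$, and it preserves lengths and the degrees of homomorphisms. It is compatible with restriction to orbits: it induces equivalences, exact up to a shift, between the categories attached to $O_u$ and $O_{s\times u}$.

Every simple root of the integral root system can be made simple by such reflections. The reducibility theorem of Speh and Vogan ([SV80], [Vog81, §8.6]) therefore gives:

**(SV)** If $M_u$ is reducible, then after finitely many non-integral intertwining functors, some integral simple reflection is a strict descent of $u$.

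**Example 1.2** (The running example). Take $G(\mathbb R)=U(2,2)$ and $\lambda=\rho$, and write $\mathbb C^4=\mathbb C^2_+\oplus\mathbb C^2_-$. Let $O_v$ be the dense orbit in the hypersurface of flags with $F_2\cap\mathbb C^2_+\ne0$. This hypersurface is singular along $O_u=\{F_2=\mathbb C^2_+\}$, and the transversal slice is a quadric cone of dimension three. Thus $\ell(v)-\ell(u)=3$ and $P_{u,v}=1+q$.

## 2. Complexes of standard modules

A *standard complex* is a bounded complex $C$ with terms $C_i=\bigoplus_uM_u\otimes V_u^i$, where the $V_u^i$ are finite-dimensional, and with differential $d:C_i\to C_{i-1}$. Minimality is defined as in the introduction. The complex is *linear* if all the components of $d$ have degree one. A linear complex is minimal.

**Lemma 2.1.** *Every standard complex is the direct sum of a minimal one and a contractible one. If $C$ is minimal and $O$ is an orbit, then*

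$$\mathcal H^{-\dim O-i}(C)|_O=\bigoplus_{O_u=O}\mathcal L_u\otimes V_u^i.$$

*Proof.* A non-zero component $M_u\to M_u$ is an isomorphism and can be split off. For the second assertion, $M_u$ restricts to zero on every orbit other than $O_u$, and there are no non-zero maps between distinct standard modules on the same orbit. ∎

By (KL), the terms of a minimal standard resolution of $L_v$ are thus determined by the $P_{u,v}$. In the running example, $M_u$ would have to occur in both $C_3$ and $C_1$.

**Proposition 2.2.** *Let $(C,d)\to L_v$ be a minimal standard resolution, and let $d'$ be the part of degree one of $d$. Then $(C,d')\to L_v$ is a linear resolution.*

*Proof.* The part of degree two of $d^2$ is $d'^2$, so $(C,d')$ is a complex. Put $N_{i,a}=\operatorname{gr}^W_{-a}C_i$ for $i,a\geq 0$, and $N_{-1,1}=L_v$. Together with the augmentation, $d$ and $d'$ induce the same differential

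$$\bar d:N_{i,a}\to N_{i-1,a+1}.$$

It suffices to show that $(N,\bar d)$ is exact. Suppose that its homology objects $H_{i,a}$, which are semisimple, are not all zero. Let $O$ be an orbit which is open in the union of their supports, and let $x\in O$.

Consider the spaces $N_{i,a}^m=\mathcal H^m(N_{i,a})_x$. Besides $\bar d$, they carry the connecting maps $\delta:N^m_{i,a}\to N^{m+1}_{i,a+1}$ of the weight filtrations. These commute with $\bar d$, because $d$ lowers the weight filtration by at least one. Both differentials preserve $m-a-i$ and raise $a$ by one. For each value of $m-a-i$ we obtain a double complex, whose total degree we take to be $a$. We compute its cohomology in two ways.

First take $\delta$. By pointwise purity, the weight spectral sequence for the stalk of $M_u$ at $x$ degenerates after $\delta$. This stalk is zero unless $O_u=O$, and in that case it comes from $a=0$. The term $L_v$ has $a=1$. So the total cohomology vanishes for $a\ge2$.

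Now take $\bar d$. Since the $N_{i,a}$ are semisimple, the cohomology is $\mathcal H^m(H_{i,a})_x$. It is concentrated in $m=-\dim O$, so it equals the total cohomology. Therefore, in a neighbourhood of $O$, we have $H_{i,a}=0$ unless $a\in\{0,1\}$.

Finally, the $H_{i,a}$ form the first page of the spectral sequence of the augmented complex $(C,d)$, filtered by $a+i$. All the later differentials raise $a$ by at least two, so they vanish near $O$. The augmented complex then has non-zero homology on $O$, a contradiction. ∎

## 3. Descent along a simple root and the key lemma

In §§3.1–3.3, $s$ is the reflection in an integral simple root $\alpha$.

### 3.1. Homomorphisms of standard modules

**Lemma 3.1.** *Suppose that $L_z$ is $s$-finite and that $L_a$ is not.*

1. *Composition with $\iota$ is injective on $\operatorname{Hom}(M_a,M_z^-)$.*
2. *Every map $M_a\to M_z$ of degree one has the form $\iota f$, where $f:M_a\to M_z^-$ has degree zero. In particular it vanishes unless $a$ is a predecessor of $z$.*
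3. *If $s$ is a complex descent of $z$, then $g\iota=0$ for every morphism $g$ from $M_z$ to a pullback.*
4. *If $s$ is a strict descent of $z$, then $M_z$ has no non-zero $s$-finite subobject.*

*Proof.* The head of $M_a$ is not $s$-finite, so $M_a$ has no non-zero map to an $s$-finite object. Applying this to $\ker\iota$ gives (1).

Applying it to $\operatorname{coker}\iota$ shows that every map $M_a\to M_z$ has its image in that of $\iota$. The part of weight $-1$ of the image of $\iota$ is the head of $M_z^-$. After subtracting some $\iota f$, a map of degree one thus induces zero in $\operatorname{gr}^W_{-1}M_z$, and so it vanishes. This proves (2).

For a complex descent, $p_{s!}M_z^-=\overline M_z$ and $p_{s!}M_z=\overline M_z[-1]$. A local system has no negative self-extensions, so $p_{s!}\iota=0$. Assertion (3) follows by adjunction.

For (4), we have $\operatorname{Hom}(p_s^*F[1],M_z)=\operatorname{Hom}(F,p_{s*}M_z[-1])$. It is therefore enough to show that $p_{s*}M_z=p_{s!}M_z$ lies in perverse degrees $\ge0$. For a complex descent this holds because $\overline M_z$ lies in degrees $\ge-1$.

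For a real descent, the fibres of $O_z\to p_s(O_z)$ are isomorphic to $\mathbb C^\times$. So $p_{s!}M_z$ is the extension by zero of a complex on $p_s(O_z)$ in perverse degrees $0$ and $1$. It remains to see that $p_s(O_z)$ is affinely embedded.

Let $Q$ be the parabolic subgroup corresponding to a point of $p_s(O_z)$. Since $\alpha$ is real, $Q$ and $\theta Q$ have a common Levi subgroup. The $Q$-orbit of $\theta Q$ is then an affine space. Hence the $G$-orbit $\Omega$ of $(Q,\theta Q)$ is affinely embedded in the product of the two partial flag varieties, and its preimage under $Q'\mapsto(Q',\theta Q')$ is affinely embedded in $X_s$. This preimage is the fixed locus in $\Omega$ of the involution $(Q_1,Q_2)\mapsto(\theta Q_2,\theta Q_1)$. Taking fixed vectors in the surjection from $\mathfrak g$ to a tangent space of $\Omega$ shows that every $K$-orbit in this locus is open, and hence also closed. This proves the claim. ∎

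### 3.2. Covered complexes and real roots

**Definition 3.2.** A standard complex $C$ is *covered* if there is a morphism $E\to C$ in $\mathcal D_\lambda$ which is surjective on all cohomology stalks, where $E$ is a finite direct sum of shifts of simple objects.

A standard resolution of $L_v$ is covered, with $E=L_v$.

**Lemma 3.3.** *Let $P$ be a fibre of $p_s$ meeting an orbit $O$ for which $s$ is real. Then the restriction of any $L_y$ to $P$ is a direct sum of shifts of simple perverse sheaves.*

*Proof.* Take $x\in O\cap P$, with Borel subalgebra $\mathfrak b$ containing a $\theta$-stable Cartan subalgebra. Let $\mathfrak n^-$ be the opposite nilradical, and put

$$\mathfrak s=(\mathfrak n^-\cap\theta\mathfrak n^-)^{-\theta}.$$

Then $\mathfrak g=\mathfrak k+\mathfrak b+\mathfrak s$. The cocharacter $\mu=-2(\rho^\vee+\theta\rho^\vee)$ takes its values in $K$ and has strictly positive weights on $\mathfrak s$. It acts trivially on $P$, since $\theta\alpha=-\alpha$.

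The map $K\times\mathfrak s\times P\to X$, $(k,Z,x')\mapsto k\exp(Z)x'$, is smooth along $Z=0$. It is therefore smooth everywhere, by contraction. So the inverse image of $L_y$ on $\mathfrak s\times P$ is pure, and it is monodromic for $\mu$. Since $\mu$ contracts $\mathfrak s\times P$ onto $P$, the restriction to $P$ is pure [Bra03]. The assertion now follows from the decomposition theorem. ∎

Let $C$ be linear, and let $a$ be a predecessor of a parameter for which $s$ is a real descent. By Lemma 3.1(2), the components $M_a\to M_z$ of the differential with $L_z$ $s$-finite are multiples of $\iota$. Their coefficients define a map

$$V_a^{i+1}\longrightarrow\bigoplus_{z\,:\,a\text{ is a predecessor of }z}V_z^i.\tag{3.1}$$

**Lemma 3.4.** *If $C$ is linear and covered, the map (3.1) is surjective.*

*Proof.* Let $P$ be the fibre through a point $x_0\in O_a$. Let $O$ be the orbit which is dense in $P$, and let $x\in O\cap P$ be close to $x_0$. Put $m=-d_a-i-1=-\dim O-i$. For $F\in\mathcal D_\lambda$ there is a generization map

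$$g_F:\mathcal H^m(F)_{x_0}\to\mathcal H^m(F)_x^{\mathrm{inv}},$$

where the invariants are taken for the monodromy around $x_0$ in $P$.

Let $E\to C$ be as in Definition 3.2. By Lemma 3.3, $E|_P$ is a sum of shifts of skyscraper sheaves and of non-derived direct images of local systems. So $g_E$ is surjective. The monodromy has finite order, so $E\to C$ induces a surjection on the invariants. Hence $g_C$ is surjective.

On $P$, the terms of $C$ restrict, up to a common shift, to skyscrapers at the two points of $P\smallsetminus O$ and to extensions by zero from $O\cap P$. The source of $g_C$ is the sum of the $V_{a'}^{i+1}$ with $O_{a'}=O_a$. Its target is the sum of the $V_z^i$ such that $O_z=O$ and $s$ is a real descent of $z$.

The cone of $\iota$ is constant on $P$, so its generization map is an isomorphism. Therefore $g_C$ is given, up to non-zero normalizing scalars, by the coefficients of $\iota$ in the differential. Each $z$ has exactly one predecessor on $O_a$, so $g_C$ is the direct sum of the maps (3.1) for the various $a'$. ∎

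### 3.3. Descending a complex

Let $C$ be a covered linear complex. Write $C_i=A_i\oplus D_i$, where $D_i$ collects the summands $M_z$ with $L_z$ $s$-finite. Summing the maps (1.3) gives $\iota:D_i^-\to D_i$. Its cone is $p_s^*\overline D_i[1]$, where $\overline D_i$ lies in perverse degrees $-1$ and $0$.

By Lemma 3.1(2), the differential has the form

$$d(a,x)=(\beta a+\gamma x,\ \iota fa+\varphi x),\qquad a\in A_i,\ x\in D_i,$$

where $f:A_i\to D_{i-1}^-$ has degree zero. The relation $d^2=0$ gives

$$\varphi\iota f+\iota f\beta=0,\qquad\varphi^2+\iota f\gamma=0,\qquad\beta\gamma+\gamma\varphi=0.\tag{3.2}$$

**Lemma 3.5.** *There is a unique map $\varphi^-:D_i^-\to D_{i-1}^-$ such that $\iota\varphi^-=\varphi\iota$. It has degree one.*

*Proof.* Uniqueness follows from Lemma 3.1(1). So does the assertion on the degree, since $\varphi\iota$ has degree two and $\iota$ has degree one. We construct $\varphi^-$ on each summand $M_z^-\otimes V_z^i$.

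If $s$ is a complex descent of $z$, the composite of $\varphi\iota$ with $D_{i-1}\to p_s^*\overline D_{i-1}[1]$ vanishes by Lemma 3.1(3). So $\varphi\iota$ lifts to $D_{i-1}^-$.

If $s$ is a real descent of $z$, Lemma 3.4 provides a map $\sigma:M_z^-\otimes V_z^i\to A_{i+1}$ such that $f\sigma$ is the inclusion in $D_i^-$. By the first relation of (3.2), we may take $\varphi^-=-f\beta\sigma$ on this summand. ∎

Put $h=f\gamma:D_i\to D_{i-2}^-$, and define

$$C'_i=D_i\oplus D_{i-1}^-,\qquad d'(x,y)=(\varphi x+\iota y,\ hx-\varphi^-y).$$

**Proposition 3.6.** *$(C',d')$ is a covered linear complex.*

*Proof.* *Step 1: $C'$ is a linear complex.* All the components of $d'$ have degree one. By (3.2) and Lemma 3.1(1),

$$\varphi^-f=-f\beta,\qquad\varphi^2+\iota h=0,\qquad(\varphi^-)^2+h\iota=0,$$

the first and third identities being checked after composition with $\iota$. Moreover

$$h\varphi=f\gamma\varphi=-f\beta\gamma=\varphi^-h.$$

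Together with Lemma 3.5, these identities say that $d'^2=0$. They also show that $(a,x)\mapsto(x,fa)$ is a morphism of complexes $C\to C'$.

*Step 2: $C'$ is a pullback.* The sums $F_k=\bigoplus_{i\le k}(D_i\oplus D_i^-)$ are subcomplexes of $C'$, and $F_k/F_{k-1}\simeq p_s^*\overline D_k[k+1]$. Assume by induction that $F_{k-1}\simeq p_s^*Y[1]$, with $Y$ in perverse degrees $\ge-k$. Then $F_k[-1]$ is the cone of a morphism $p_s^*\overline D_k[k-1]\to p_s^*Y$.

The triangle $Y\to p_{s*}p_s^*Y\to Y[-2]$ shows that the obstruction to descending this morphism to $X_s$ lies in

$$\operatorname{Hom}(\overline D_k[k-1],Y[-2]).$$

This group is zero, since the source lies in perverse degrees $\le1-k$ and the target in degrees $\ge2-k$. Hence $F_k\simeq p_s^*Y'[1]$, with $Y'$ in degrees $\ge-k-1$.

*Step 3: $C'$ is covered.* Write $C'\simeq p_s^!Z$, and let $E\to C$ cover $C$. By adjunction, the composite $E\to C\to C'$ factors as

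$$E\longrightarrow E'=p_s^!p_{s!}E\xrightarrow{\ p_s^!g\ }p_s^!Z$$

for a morphism $g$ on $X_s$. By the decomposition theorem, $E'$ is a sum of shifts of simple objects.

Let $x$ be a general point of a fibre of $p_s$. The $D_i^-$ have zero stalk at $x$, so $C\to C'$ is surjective on the cohomology stalks at $x$, by Lemma 2.1. Hence so is $p_s^!g$. Being the inverse image of a morphism on $X_s$, it is then surjective on the stalks at every point of the fibre. ∎

### 3.4. The key lemma

**Proposition 3.7** (Key lemma). *Let $C$ be a covered linear complex. If its differential has a non-zero component $M_u\to M_x$, then $\ell(x)-\ell(u)=1$.*

*Proof.* We use induction on $\ell(x)$, simultaneously for all integrally dominant Weyl conjugates of $\lambda$. The module $M_x$ is reducible. By §1.3, the non-integral intertwining functors preserve lengths and carry covered linear complexes to covered linear complexes. By (SV), we may therefore assume that an integral simple reflection $s$ is a strict descent of $x$.

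If $L_u$ is not $s$-finite, then $u$ is a predecessor of $x$ by Lemma 3.1(2), and we are done.

Otherwise the given map $\psi:M_u\to M_x$ is a component of $\varphi$. We have $\psi\iota\neq0$. Indeed, if $\psi\iota$ were zero, the image of $\psi$ would be a quotient of $\operatorname{coker}\iota$, hence $s$-finite, contradicting Lemma 3.1(4).

Since $\iota\varphi^-=\varphi\iota$, the map $\varphi^-$ has a non-zero component $M_{u'}\to M_{x'}$, where $u'$ and $x'$ are predecessors of $u$ and $x$. Up to sign this is a component of the differential of $C'$, which is covered and linear by Proposition 3.6. As $\ell(x')=\ell(x)-1$, the induction hypothesis gives

$$\ell(x)-\ell(u)=\ell(x')-\ell(u')=1.\qquad∎$$

**Example 3.8.** In the running example one step suffices. The reflection which moves the line $F_1$ is a complex descent of $v$ and is compact for $u$. So $\operatorname{Hom}(M_u,M_v)=0$ by Lemma 3.1(4), and $M_u$ cannot occur in $C_1$.

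## 4. Construction of the resolution and proof of Theorem A

### 4.1. Necessity

Suppose that $L_v$ has a standard resolution. By Lemmas 1.1 and 2.1 and Proposition 2.2, we may assume that $\lambda$ is rational and that the resolution $C$ is linear. It is covered, and $C_0=M_v$ by Lemma 2.1.

For $i\ge1$, the kernel of $d$ on $C_i$ is $d(C_{i+1})$, which lies in $\operatorname{rad}C_i$. So $d$ is non-zero on every summand $M_u$ of $C_i$. By Proposition 3.7 and induction on $i$, such a summand satisfies $\ell(u)=\ell(v)-i$.

By Lemma 2.1, $\mathcal L_u$ can therefore occur in $\mathcal H^{-d_u-i}(L_v)$ only for $i=\ell(v)-\ell(u)$. By (KL), $P_{u,v}$ is constant.

### 4.2. Construction of the complex

Now $\lambda$ is arbitrary, and we assume that all the $P_{u,v}$ are constant. Let $\mathcal P_{\le m}$ be the category of perverse objects whose constituents have length at most $m$. If $\ell(u)=m$, then $M_u$ is the projective cover of $L_u$ in $\mathcal P_{\le m}$, by (1.2). By (KL), for $Z\in\mathcal P_{\le m}$, the space $\operatorname{Hom}(M_u,Z)$ is also the multiplicity space of $\mathcal L_u$ in $\mathcal H^{-d_u}(Z)|_{O_u}$.

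Starting from $Z_0=L_v$, we construct objects $Z_k\in\mathcal P_{\le\ell(v)-k}$ with the following property.

$(*_k)$ For $i\ge0$, the multiplicity of $\mathcal L_u$ in $\mathcal H^{-d_u-i}(Z_k)|_{O_u}$ is $P_{u,v}$ if $\ell(u)=\ell(v)-k-i$, and $0$ otherwise.

For $k=0$ this is the hypothesis. Given $Z_k$, consider the evaluation map

$$C_k=\bigoplus_{\ell(u)=\ell(v)-k}M_u\otimes\operatorname{Hom}(M_u,Z_k)\longrightarrow Z_k.$$

By $(*_k)$, it induces an isomorphism on $\mathcal H^{-\dim O}|_O$ for every orbit $O$. This functor is right exact on perverse sheaves, so it vanishes on the cokernel for every $O$. The cokernel is therefore zero.

Let $Z_{k+1}$ be the kernel. It has no constituent of length $\ell(v)-k$, and the long exact sequence of stalks gives $(*_{k+1})$. The lengths are bounded below, so the process stops. We obtain a minimal standard resolution with the terms stated in Theorem A.

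### 4.3. End of the proof

Let $\widetilde C$ be another minimal standard resolution, with kernels $\widetilde Z_k$. By Lemma 2.1 it has the same terms as $C$. Suppose that an isomorphism $Z_k\simeq\widetilde Z_k$ is given. By minimality, $C_k$ and $\widetilde C_k$ are projective covers of these objects in $\mathcal P_{\le\ell(v)-k}$. The isomorphism therefore lifts to $C_k\simeq\widetilde C_k$, and it induces $Z_{k+1}\simeq\widetilde Z_{k+1}$. This proves uniqueness. The assertion on arbitrary resolutions follows from Lemma 2.1.

It remains to identify the degrees. The parameters $u$ with $P_{u,v}\ne0$ lie in one block. By [ABV92], their orbits $S_u$ are induced from the orbits of one symmetric subgroup on the flag variety of the group whose roots are the integral coroots. The involution attached to $S_u$ is $-{}^t\theta_u$.

Up to a constant, the dimension of an orbit of a symmetric subgroup on a flag variety is given by (1.1), with all roots counted. Hence

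$$\dim S_u=\mathrm{const}+\tfrac12\,\#\{\beta>0\text{ integral}:\theta_u\beta>0\}+\tfrac12\dim\mathfrak h^{\theta_u}.$$

So $\dim S_u+\ell(u)$ is constant on the block, and $\ell(v)-\ell(u)=\dim S_u-\dim S_v$. This completes the proof of Theorem A. ∎

## 5. Cousin resolutions and unitary groups

### 5.1. A geometric interpretation

Assume that $\lambda$ is integral, so that $\ell(v)-\ell(u)=d_v-d_u$. By (KL), condition (2) of Theorem A says that $L_v[-d_v]$ is a sheaf. The filtration of this sheaf by the dimension of the orbits then yields a minimal standard resolution, dual to a Cousin complex. By uniqueness, every minimal standard resolution arises in this way.

*Proof of Corollary B.* Here $\lambda=\rho$ and $\mathcal L_v$ is constant. The normalization $Y\to\overline O$ is finite, so $L_v$ is the direct image of the intersection complex of $Y$. One of these complexes is a shifted sheaf if and only if the other is. Since $Y$ is normal, the lowest cohomology sheaf of its intersection complex is constant. The condition therefore means that $Y$ is rationally smooth. ∎

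### 5.2. Unitary groups

*Proof of Corollary C.* For $U(p,q)$ the stabilizers in $K$ of the points of $X$ are connected, so all the $\mathcal L_v$ are constant. The orbit closures are multiplicity-free, hence normal [Bri01]. By McGovern's classification [McG09], an orbit closure is rationally smooth exactly when it is the preimage of a closed $K$-orbit in a partial flag variety. The irreducible modules attached to these closures are the $A_{\mathfrak q}(0)$. Corollary B now gives the first equivalence.

The $A_{\mathfrak q}(0)$ are unitary [Vog84]. By Salamanca-Riba [Sal99], they are the only irreducible unitary representations with this infinitesimal character. ∎
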